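\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title{Detection of torus knots and domination by fibred knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ni and Zhang proved that knot Floer homology and the $A$-polynomial together
detect every torus knot. We give a simpler proof. It rests on the observation
that if a fibred knot has nonzero linear term in its Alexander polynomial, then
its group maps onto the group of a hyperbolic knot or a nontrivial torus knot,
preserving the meridian and the longitude. The $A$-polynomial is then used just
once, to examine a knot which is not a satellite.
\end{abstract}

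\section{Introduction}

A collection of invariants detects a knot in $S^3$ if no other knot shares their
values. The unknot is detected by knot Floer homology \cite{OSgenus}, and also by
the $A$-polynomial \cite{BoZh,DG}. Neither invariant detects all torus knots. For
example, $T(12,5)$ and $T(15,4)$ share an $A$-polynomial, and $T(4,3)$ shares its
knot Floer homology with a cable of the trefoil (see \cite[Section~1]{NZ}). The
purpose of this paper is to give a simpler proof that the two invariants succeed
jointly.

\begin{thm}[Ni--Zhang {\cite[Theorem~1.1]{NZ}}]\label{main1}
Let $K\subset S^3$ be a knot whose knot Floer homology and $A$-polynomial agree
with those of the torus knot $T(p,q)$. Then $K=T(p,q)$.
\end{thm}

As in \cite{NZ}, Floer theory serves only to show that $K$ is fibred and has the
Alexander polynomial of $T(p,q)$. The real issue is that $K$ might be a satellite,
and we settle it without looking at $A$-polynomials. Say that $K$ \emph{dominates}
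$J$, written $K\geq J$, if there is an epimorphism from the group of $K$ onto the
group of $J$ taking meridian to meridian and longitude to longitude. We always
normalize the Alexander polynomial $\Delta_K$, up to sign, to be an element of
$\Z[t]$ with nonzero constant term.

\begin{thm}\label{main2}
A fibred knot $K\subset S^3$ with $\Delta_K'(0)\neq0$ dominates a hyperbolic knot
or a nontrivial torus knot.
\end{thm}

The idea is to pass from a satellite to its companion when the winding number is
one, and to its pattern otherwise. In the first case the companion is dominated.
In the second case the companion cannot account for the linear term of
$\Delta_K$, so the pattern inherits it. In the setting of Theorem~\ref{main1}, the
knot we reach is easily recognized as $T(p,q)$, and a fibred knot dominates no
other knot of its own genus.

The closest earlier argument is that of \cite[Sections~2 and~3]{NZ}. From it we
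take the use of Thurston's trichotomy, the passage to the pattern, the choice of
an innermost companion, and the comparison of two torus knots through their two
polynomials. The linear term of $\Delta_K$ also appears there, to show that the
pattern is knotted. Ni and Zhang analyze the companion at every stage of an
iterated satellite construction. For this they extend factors of the
$A$-polynomial from a companion to a satellite by means of resultants, and they
exclude hyperbolic companions using the duality between Culler--Shalen norms and
Newton polygons. They also need the structure of fibred satellites, a result of
Hirasawa, Murasugi and Silver on unknotted patterns, and a theorem of Soma to make
the iteration stop. None of these is needed here, since we never examine a
companion of winding number other than one and our induction is on the genus. In
their place we use the Hopf property of free groups, Waldhausen's theorem on
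peripheral systems, and the fact that a cusp shape is not real.

Baldwin and Sivek \cite{BS} have since proved the stronger result that the
$A$-polynomial of \cite{NZ} and the degree of the Alexander polynomial detect each
torus knot. Their proof uses the theory of instanton L-space knots, together with
an analysis of satellites in which the second coefficient of $\Delta_K$ again
plays a part. We do not use their work. The second detection theorem of \cite{NZ},
on a family of hyperbolic knots, and the cabling formula are not treated here.

In Section~\ref{Apoly} we show what the $A$-polynomial says about the hyperbolic
and torus knots dominated by $K$. Theorem~\ref{main2} is proved in
Section~\ref{dom}, and Theorem~\ref{main1} in Section~\ref{proof1}.

Throughout, $A_K(x,y)$ is the original $A$-polynomial of \cite{CCGLS}, including
the factor $y-1$ from abelian representations. It is the least common multiple of
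$y-1$ and the refined polynomial used in \cite{NZ}. Knots with equal refined
polynomials therefore have equal $A_K$, and our proof gives Theorem~\ref{main1}
for either version.

\section{Some properties of $A$-polynomials}\label{Apoly}

We begin with notation. For an oriented knot $K$ in $S^3$, let $M_K$ be its
exterior, $G_K=\pi_1(M_K)$ its group, $(\mu_K,\lambda_K)$ a standard
meridian-longitude pair, and $g(K)$ its genus. Nontrivial torus knots are written
$T(r,s)$ with $r,s$ coprime and $|r|>s\geq2$. They are invertible, so their
orientations do not matter.

Let $E(K)$ be the set of pairs $(x,y)\in\C^*\times\C^*$ for which some
representation $\rho\colon G_K\to SL_2(\C)$ has
\[
\rho(\mu_K)=\begin{pmatrix}x&*\\0&x^{-1}\end{pmatrix},\qquad
\rho(\lambda_K)=\begin{pmatrix}y&*\\0&y^{-1}\end{pmatrix}.
\]
By the construction of the $A$-polynomial, $E(K)$ and the zero set of $A_K$ in
$\C^*\times\C^*$ differ by finitely many points (see \cite{CCGLS} or
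\cite[Section~2]{DG}). For torus knots the standard computation
\cite[Example~4.1]{Z} gives, up to sign and a power of $x$,
\begin{equation}\label{Atorus}
A_{T(r,s)}(x,y)=
\begin{cases}
(y-1)(x^{rs}y+1)&\text{if } s=2,\\
(y-1)(x^{rs}y+1)(x^{rs}y-1)&\text{if } s>2.
\end{cases}
\end{equation}

For a hyperbolic knot $J$ we use Thurston's deformations of the complete structure
(\cite[Chapter~5]{Th1}, \cite[Section~4]{NeZa}). For each $u$ in a small disk
about $0\in\C$ there is a representation $G_J\to PSL_2(\C)$ under which $\mu_J$
and $\lambda_J$ act as
\[
z\mapsto e^uz+*\qquad\text{and}\qquad z\mapsto e^{v(u)}z+*.
\]
Here $v$ is holomorphic, $v(0)=0$, and $v'(0)$ is the cusp shape, which is not
real. These representations lift to $SL_2(\C)$ because $H^2(M_J;\Z/2)=0$. So for
each such $u$, the set $E(J)$ contains a point with $x^2=e^u$ and $y^2=e^{v(u)}$.

\begin{lem}\label{slope}
Suppose that $A_K=A_{T(p,q)}$ and that $K\geq J$, where $J$ is a hyperbolic knot or
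a nontrivial torus knot. Then $J=T(r,s)$ with $rs=pq$.
\end{lem}

\begin{proof}
Composing representations with the epimorphism $G_K\to G_J$ shows that
$E(J)\subset E(K)$. By (\ref{Atorus}), all but finitely many points of $E(J)$
therefore satisfy
\[
(y^2-1)(x^{2pq}y^2-1)=0.
\]
If $J$ is hyperbolic, then $(e^{v(u)}-1)(e^{pqu+v(u)}-1)$ vanishes for all but
finitely many $u$ near $0$, and hence identically. Thus $v(u)\equiv0$ or
$v(u)\equiv-pqu$. Both are impossible, as $v'(0)$ is not real.

So $J=T(r,s)$. By (\ref{Atorus}), $E(J)$ contains $(x,-x^{-rs})$ for all but
finitely many $x$. Hence $(x^{-2rs}-1)(x^{2(pq-rs)}-1)=0$ for infinitely many $x$.
Since $rs\neq0$, we get $rs=pq$.
\end{proof}

\section{Knots dominated by a fibred knot}\label{dom}

We use two classical results. By Neuwirth and Stallings, a knot $K$ is fibred if
and only if the commutator subgroup $G_K'$ is finitely generated. In that case
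$G_K'$ is free of rank $2g(K)$, and $\Delta_K$ is the characteristic polynomial of
conjugation by $\mu_K$ on its abelianization \cite[Chapters~4, 5 and~8]{BZ}. By
Waldhausen, two knots are equal if there is an isomorphism of their groups which
preserves the meridian and the longitude \cite[Theorem~3.15]{BZ}.

The following lemma is well known; compare \cite[Propositions~3.7 and~3.11]{SW}
and \cite[Section~1]{BBRW}. We include its short proof.

\begin{lem}\label{rigid}
Let $K$ be fibred and let $\varphi\colon G_K\to G_J$ realize $K\geq J$. Then $J$ is
fibred, $\Delta_J$ divides $\Delta_K$, and $g(J)\leq g(K)$. If $g(J)=g(K)$, then
$\varphi$ is an isomorphism and $J=K$.
\end{lem}

\begin{proof}
The map $\varphi$ sends $G_K'$ onto $G_J'$. So $G_J'$ is finitely generated and
$J$ is fibred. Abelianizing gives a surjection $\Z^{2g(K)}\to\Z^{2g(J)}$ which
commutes with the actions of the meridians. This proves the divisibility and the
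inequality.

If the genera are equal, then $G_K'\to G_J'$ is a surjection between free groups
of the same finite rank. It is injective because such groups are Hopfian. As
$\varphi$ induces an isomorphism on first homology, its kernel lies in $G_K'$.
Hence $\varphi$ is an isomorphism, and $J=K$ by Waldhausen's theorem.
\end{proof}

Now let $K$ be a satellite knot with companion $C$ and pattern $P$, where $P$ is
viewed as a knot in $S^3$ lying in an unknotted solid torus. Orient $C$ so that
the winding number $w$ is nonnegative. We have $M_K=M_C\cup_TY$, where the torus
$T=\partial M_C$ is incompressible in $M_K$. The piece $Y$ is the exterior of the
link formed by $P$ and the core of the complementary solid torus. The components
of this link have linking number $w$, and their meridian-longitude pairs are
$(\mu_K,\lambda_K)$ and $(\lambda_C,\mu_C)$. Consequently
$G_P=\pi_1(Y)/\langle\langle\lambda_C\rangle\rangle$, and $H_1(Y)$ is free abelian
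on $[\mu_K]$ and $[\lambda_C]$, with
\begin{equation}\label{homology}
[\mu_C]=w[\mu_K],\qquad[\lambda_K]=w[\lambda_C].
\end{equation}
We also recall Seifert's formula \cite[Proposition~8.23]{BZ}:
\begin{equation}\label{Seifert}
\Delta_K(t)=\pm\,\Delta_P(t)\,\Delta_C(t^w).
\end{equation}

Both parts of the next lemma come from abelianizing one side of $T$, a standard
construction. Part (1) is \cite[Proposition~3.4]{SW}. Part (2) is the
group-theoretic form, for $w=1$, of the abelian extension of representations used
in \cite{NZ}.

\begin{lem}\label{pinch}
(1) $K\geq P$, by an epimorphism which is not injective.

(2) If $w=1$, then $K\geq C$.
\end{lem}

\begin{proof}
By van Kampen's theorem, a homomorphism on $G_K$ amounts to a pair of
homomorphisms on $G_C$ and $\pi_1(Y)$ which agree on $\pi_1(T)$.

(1) On $\pi_1(Y)$ take the quotient map to $G_P$. On $G_C$ take the abelianization
$G_C\to\Z$, followed by the map sending the class of $\mu_C$ to the image of
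$\mu_C$ in $G_P$. The two maps agree on $\mu_C$, and both kill $\lambda_C$. The
resulting epimorphism takes $(\mu_K,\lambda_K)$ to $(\mu_P,\lambda_P)$. Its kernel
contains $\lambda_C$, which is nontrivial in $G_K$ because $T$ is incompressible.

(2) By (\ref{homology}), the natural map $\pi_1(T)\to H_1(Y)$ is an isomorphism.
On $G_C$ take the identity, and on $\pi_1(Y)$ take the composite
\[
\pi_1(Y)\longrightarrow H_1(Y)\cong\pi_1(T)\subset G_C.
\]
The two maps agree on $\pi_1(T)$. The resulting epimorphism takes
$(\mu_K,\lambda_K)$ to $(\mu_C,\lambda_C)$, again by (\ref{homology}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
We use induction on $g(K)$. Since $\Delta_K$ is not constant, $K$ is nontrivial.
By Thurston \cite{Th2}, a nontrivial knot which is not a satellite is a hyperbolic
knot or a torus knot. As $K\geq K$, we may assume that $K$ is a satellite. Take
$T$ to be an innermost torus in the JSJ decomposition of $M_K$, so that the
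companion $C$ is a hyperbolic knot or a nontrivial torus knot.

If $w=1$, then $K\geq C$ by Lemma~\ref{pinch}(2), and we are done.

If $w\neq1$, then $\Delta_C(t^w)$ has nonzero constant term and no linear term.
(For $w=0$ it is the constant $\Delta_C(1)=\pm1$.) So (\ref{Seifert}) gives
$\Delta_P'(0)\neq0$. By Lemmas~\ref{pinch}(1) and~\ref{rigid}, $P$ is fibred and
$g(P)<g(K)$. By induction $P$ dominates a hyperbolic knot or a nontrivial torus
knot, and $K\geq P$ dominates the same knot.
\end{proof}

\begin{rem}
The condition $\Delta_K'(0)\neq0$ cannot be dropped. A cable of the trefoil with
winding number $2$ and unknotted pattern is fibred, and its Alexander polynomial
$t^4-t^2+1$ is irreducible. By Lemma~\ref{rigid}, it dominates no nontrivial knot
other than itself.
\end{rem}

\section{Proof of Theorem~\ref{main1}}\label{proof1}

Knot Floer homology determines the Alexander polynomial \cite{OS} and whether a
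knot is fibred \cite{Gh,Ni}. So $K$ is fibred and $\Delta_K=\Delta_{T(p,q)}$. In
particular $g(K)=g(T(p,q))$, and we may assume that $T(p,q)$ is nontrivial. Then
\begin{equation}\label{Dtorus}
\Delta_{T(p,q)}(t)=\frac{(1-t^{|p|q})(1-t)}{(1-t^{|p|})(1-t^q)}\equiv1-t\pmod{t^2}.
\end{equation}
By Theorem~\ref{main2} and Lemma~\ref{slope}, $K$ dominates a nontrivial torus
knot $T(r,s)$ with $rs=pq$. By Lemma~\ref{rigid}, $\Delta_{T(r,s)}$ divides
$\Delta_{T(p,q)}$.

Let $n$ be $|p|$ or $q$. By (\ref{Dtorus}), $e^{2\pi i/n}$ is not a root of
$\Delta_{T(p,q)}$, and so it is not a root of $\Delta_{T(r,s)}$. Since $n$ divides
$rs$, the same formula for $T(r,s)$ shows that $n$ divides $r$ or $s$. The coprime
integers $p$ and $q$ cannot both divide the same one of $r$ and $s$, because
$|r|$ and $s$ are smaller than $|pq|$. So one of them divides $r$ and the other
divides $s$. As $rs=pq$, it follows that $(r,s)=(p,q)$.

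Thus the fibred knot $K$ dominates $T(p,q)$ and has the same genus. By
Lemma~\ref{rigid}, $K=T(p,q)$. \qed

\begin{thebibliography}{99}

\bibitem{BS} J. A. Baldwin and S. Sivek, \emph{Torus knots, the A-polynomial, and
$SL(2,\C)$}, arXiv:2405.19197.

\bibitem{BBRW} M. Boileau, S. Boyer, D. Rolfsen and S. C. Wang,
\emph{1-domination of knots}, arXiv:1511.07073.

\bibitem{BoZh} S. Boyer and X. Zhang, \emph{Every nontrivial knot in $S^3$ has
nontrivial A-polynomial}, Proc. Amer. Math. Soc. 133 (2005), 2813--2815.

\bibitem{BZ} G. Burde and H. Zieschang, \emph{Knots}, second edition, de Gruyter,
Berlin, 2003.

\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. D. Long and P. B. Shalen,
\emph{Plane curves associated to character varieties of 3-manifolds}, Invent.
Math. 118 (1994), 47--84.

\bibitem{DG} N. M. Dunfield and S. Garoufalidis, \emph{Non-triviality of the
A-polynomial for knots in $S^3$}, Algebr. Geom. Topol. 4 (2004), 1145--1153.

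\bibitem{Gh} P. Ghiggini, \emph{Knot Floer homology detects genus-one fibred
knots}, Amer. J. Math. 130 (2008), 1151--1169.

\bibitem{NeZa} W. D. Neumann and D. Zagier, \emph{Volumes of hyperbolic
three-manifolds}, Topology 24 (1985), 307--332.

\bibitem{Ni} Y. Ni, \emph{Knot Floer homology detects fibred knots}, Invent. Math.
170 (2007), 577--608.

\bibitem{NZ} Y. Ni and X. Zhang, \emph{Detection of knots and a cabling formula
for A-polynomials}, Algebr. Geom. Topol. 17 (2017), 65--109; arXiv:1411.0353.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot
invariants}, Adv. Math. 186 (2004), 58--116.

\bibitem{OSgenus} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus
bounds}, Geom. Topol. 8 (2004), 311--334.

\bibitem{SW} D. S. Silver and W. Whitten, \emph{Knot group epimorphisms}, J. Knot
Theory Ramifications 15 (2006), 153--166; arXiv:math/0405462.

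\bibitem{Th1} W. P. Thurston, \emph{The geometry and topology of three-manifolds},
lecture notes, Princeton University, 1979.

\bibitem{Th2} W. P. Thurston, \emph{Three dimensional manifolds, Kleinian groups
and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\bibitem{Z} X. Zhang, \emph{The C-polynomial of a knot}, Topology Appl. 139
(2004), 185--198.

\end{thebibliography}

\end{document}
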